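\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage{natbib}
\DeclareMathOperator*{\E}{\mathrm{E}}
\newcommand{\fb}{\mathsf{FB}}
\newcommand{\SB}{\mathsf{SB}}
\newcommand{\vcg}{\mathsf{VCG}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\ms}{\mathsf{MS}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Approximately Optimal Bayesian Scheduling with Subadditive Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scheduling $m$ jobs on $n$ strategic machines whose private costs are subadditive. The VCG mechanism approximates the optimal makespan within a factor of $n$, and dominant-strategy mechanisms cannot do asymptotically better in the worst case. Can a Bayesian incentive-compatible mechanism, given independent priors, escape such polynomial losses? We show that it can in the number of jobs, but not in the number of machines. For all monotone subadditive costs, some such mechanism is within a factor $2^{O(\sqrt{\log m})}$ of the first-best expected makespan, up to polylogarithmic factors in $n$ and in the ratio of the worst to the average optimum. With exponentially many jobs, every such mechanism can lose a factor $\Omega(\sqrt{n/\log n})$, already for submodular costs.
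\end{abstract}

\section{Introduction}
A planner assigns $m$ jobs to $n$ machines. Machine $i$ needs time $t_i(S)\ge 0$ to process a set $S$ of jobs, with $t_i(\emptyset)=0$. The function $t_i$ is its private \emph{type}. It is drawn from a known distribution $F_i$ with finite support, independently of the other machines. Each machine maximizes its expected payment minus its expected processing time. A \emph{schedule} is a partition $X=(X_1,\dots,X_n)$ of the jobs, and its \emph{makespan} is
\[
\ms(X,t)=\max_i t_i(X_i).
\]
A planner who knew the types would achieve $\opt(t)=\min_X\ms(X,t)$.

\citet{NR} introduced this problem for additive costs and conjectured that no deterministic truthful mechanism beats the factor $n$. The conjecture is now a theorem \citep{CKK23}. Priors offer a possible way around it: \citet{CHMS} and \citet{GK} ask how far the best truthful mechanism can be from the optimum in expectation. We study this question for Bayesian incentive-compatible (BIC) mechanisms and costs that need not be additive, as happens when jobs share a setup, a batch or a delivery route.

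\paragraph{Benchmarks and Cost Classes}
A type is \emph{monotone} if $t_i(S)\le t_i(S')$ for $S\subseteq S'$. It is \emph{subadditive} if $t_i(S\cup S')\le t_i(S)+t_i(S')$, and \emph{submodular} if $t_i(S\cup S')+t_i(S\cap S')\le t_i(S)+t_i(S')$. A machine's costs for different sets may be correlated arbitrarily. Logarithms are base $2$ unless written $\ln$.
\begin{itemize}
\item $\fb$: the first best, $\fb=\E[\opt(t)]$.
\item $\SB$: the second best. This is the least expected makespan of a BIC mechanism. A mechanism maps reports to payments and a lottery over schedules. It is BIC if truthful reporting is optimal for every type in expectation over the other machines' truthful reports. Adding a constant to all payments makes it individually rational.
\item $\vcg$: the expected makespan of the truthful mechanism that minimizes $\sum_i t_i(X_i)$. It gives $\SB\le\vcg\le n\cdot\fb$. In particular, we may assume $\fb>0$.
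\item $\rho$: the spread of the optimum, $\rho=\max_t\opt(t)/\fb$, where $t$ ranges over the support of the prior.
\end{itemize}

For submodular and subadditive costs, we know of no earlier bound on the worst-case ratio $\SB/\fb$ beyond $4/3$ from below \citep{Mualem} and $n$ from above. We show that the ratio is subpolynomial in $m$ and polynomial in $n$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all independent priors over monotone subadditive costs,
\[
\SB\le C\cdot 2^{12\sqrt{\log m}}\cdot\log^9(2nm\rho)\cdot\fb .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every large $n$, there are independent priors over monotone submodular costs with $\rho\le\sqrt n$ and $\log m=\Theta(\sqrt{n\log n})$ such that
\[
\SB\ge\Omega\big(\sqrt{n/\log n}\big)\cdot\fb=\Omega(\log m/\log\log m)\cdot\fb .
\]
\end{theorem}

\begin{remark}
When $m$ and $\rho$ are polynomial in $n$, Theorem~\ref{thm:upper} gives a ratio of $n^{o(1)}$. Theorem~\ref{thm:lower} shows that its dependence on $m$ cannot be removed. The two bounds do not match, so the exact growth rate in either parameter remains open. Theorem~\ref{thm:upper} is an existence result and makes no claim about running time.
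\end{remark}

\subsection{Related Work}
Without priors, randomization saves at most about a factor of two: a lower bound of $(n+1)/2$ for truthful-in-expectation mechanisms was recently shown by \citet{ACKKS}, \citet{Li} and \citet{WXZ}. Submodular costs were studied by \citet{CKK20}, who prove an $\Omega(\sqrt n)$ lower bound for deterministic truthful mechanisms with $O(n)$ jobs.

The Bayesian results we know of are for additive costs. \citet{CHMS} obtain ratios $O(m/n)$ and $O(\sqrt{\log n})$ under symmetry and hazard-rate assumptions. \citet{GK} show that VCG has ratio $\Theta(\log n/\log\log n)$ when the processing times are independent and the machines are identically distributed. \citet{DW} approximate $\SB$ within a factor $2$ in polynomial time, without comparing it to $\fb$. \citet{Mualem} gives priors with two machines and two jobs on which $\SB/\fb$ approaches $4/3$.

Our main tool comes from bilateral trade. \citet*{DMSW} cut a distribution into quantile bands of geometrically decreasing mass, let an agent optimize, and bound her optimum by an explicit price on this ladder of quantiles. The fixed ratio between neighboring bands pays for rounding a value to the edge of its band. We build such a ladder on the values of schedules and pay a machine for each rung it descends. The small number of rungs then limits the load that any type is willing to accept.

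We also use the duality framework of \citet{CDW}, and, like \citet{BCWWX}, we bound every dual solution instead of constructing a mechanism. Restoring incentives one agent at a time, by letting it choose among the outcomes of other types, goes back to \citet{HKM} and \citet{BH}. Our lower bound combines the cycle inequality of \citet{Rochet} with the free-riding effect that \citet{MP} found for public goods.

\section{Proof of Subpolynomial Approximation}
Scale the costs so that $\fb=1$, and hence $\opt(t)\le\rho$ throughout the support. Let
\[
\Lambda=\log(2nm\rho),\quad d=\big\lceil\sqrt{\log 2m}\,\big\rceil,\quad \gamma=\frac1\Lambda,\quad p=1+\gamma,\quad \delta=\frac{2^{-d}}{512\Lambda},\quad B=\delta^{-8}.
\]
Note that $1<p\le2$, $\delta\le\gamma/512$ and $(m\rho)^\gamma\le2$. Functions of job sets are extended to lotteries by taking expectations. We first replace the incentive constraints with virtual costs.

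\begin{lemma}\label{lem:dual}
There are real-valued functions $\varphi_i(t_i,S)$ with the following properties.
\begin{enumerate}
\item[(a)] $\SB=\E_t\big[\min_X\big(\ms(X,t)+B\sum_i\varphi_i(t_i,X_i)\big)\big]$.
\item[(b)] Offer machine $i$ any finite menu of lotteries over job sets, each with a payment. If each type $a$ picks a favorite lottery $Y_a$, then $\E_{a\sim F_i}[\varphi_i(a,Y_a)]\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_i(a,b)$ be the expected cost of type $a$ reporting $b$, and let $\pi_i(b)$ be the expected payment for that report. Then $\SB$ is the value of a feasible and bounded linear program whose incentive constraints are
\[
C_i(a,a)-\pi_i(a)\le C_i(a,b)-\pi_i(b).
\]
Take optimal multipliers $\lambda_i(a,b)\ge0$ for them. Payments are free variables, so $\sum_a\lambda_i(a,b)=\sum_a\lambda_i(b,a)$ for all $b$. The Lagrangian is therefore the expected makespan plus $\sum_{i,a,b}\lambda_i(a,b)\big(C_i(b,b)-C_i(a,b)\big)$. Strong duality gives (a) with
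\[
\varphi_i(b,S)=\frac{1}{B\Pr[t_i=b]}\sum_a\lambda_i(a,b)\big(b(S)-a(S)\big).
\]
For (b), let $\pi_a$ be the payment attached to $Y_a$. The same balance equations give
\[
B\E_a[\varphi_i(a,Y_a)]=\sum_{a,b}\lambda_i(a,b)\big(a(Y_a)-a(Y_b)\big)\le\sum_{a,b}\lambda_i(a,b)(\pi_a-\pi_b)=0.\qedhere
\]
\end{proof}

We will add the virtual costs one machine at a time, starting from a slightly harder scheduling problem. Each machine $k$ independently receives a \emph{list} $L_k$. With probability $1-\delta$ it holds one sample from $F_k$, and with probability $\delta$ it holds two independent samples. The \emph{state} at stage $i\in\{0,\dots,n\}$ is $(t_1,\dots,t_i,L_{i+1},\dots,L_n)$. In this state, the \emph{strain} of a schedule is
\[
\str(X)=\max\Big\{\max_{k\le i}\frac{t_k(X_k)}{B},\ \max_{k>i}\max_{a\in L_k}a(X_k)\Big\}.
\]
A \emph{plan} $P$ consists of a budget $M\ge1$ and a lottery that plays a schedule $X$ with probability $\alpha$ and a schedule $X'$ otherwise. It is \emph{feasible} if
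\begin{equation}\label{eq:feasible}
\max\{\alpha\,\str(X),\ \delta M\}+\max\{(1-\alpha)\,\str(X'),\ \delta M\}\le M .
\end{equation}
A feasible plan has expected strain at most $M$, and it stays feasible when $M$ is raised. Conversely, a plan with expected strain at most $(1-2\delta)M$ is feasible. Writing $\varphi_k(t_k,P)$ for the expected virtual cost of machine $k$'s jobs under $P$, define
\[
\val_i(P)=\sum_{k\le i}\varphi_k(t_k,P)+\Big(2-\frac in\Big)M^p .
\]
Let $\Psi_i$ be the least value of a feasible plan in the random state of stage $i$. The minimum exists by compactness.

At stage $n$, a feasible plan has expected makespan at most $BM\le BM^p$. So Lemma~\ref{lem:dual}(a) gives
\begin{equation}\label{eq:end}
\SB\le B\cdot\E[\Psi_n].
\end{equation}
For stage $0$, let $\opt(L)$ be the least strain of a schedule. The next lemma, proved in Appendix~\ref{app:lists}, is the only place where we use monotonicity and subadditivity.

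\begin{lemma}\label{lem:lists}
Always $\opt(L)\le m\rho$. Moreover, $\E[\opt(L)]\le dU+2$, where $U=\lceil 3d\cdot 8^d\ln(2n+1)\rceil$.
\end{lemma}

Playing a schedule of least strain with budget $\max\{1,\opt(L)\}/(1-2\delta)$ shows that
\begin{equation}\label{eq:start}
\E[\Psi_0]\le\frac{2(m\rho)^\gamma}{(1-2\delta)^2}\big(1+\E[\opt(L)]\big)\le5(dU+3).
\end{equation}
It remains to connect the two ends.

\begin{lemma}\label{lem:step}
For every $i\ge1$, $\E[\Psi_i]\le\E[\Psi_{i-1}]$.
\end{lemma}

Together, \eqref{eq:end}, \eqref{eq:start} and Lemma~\ref{lem:step} give $\SB\le5\delta^{-8}(dU+3)=O(d^2\,2^{11d}\Lambda^9)$, which is Theorem~\ref{thm:upper}. We prove Lemma~\ref{lem:step} using two auxiliary facts. The first is the quantile ladder.

\begin{lemma}\label{lem:ladder}
Let $u,u'$ be i.i.d.\ real random variables with finite support, and let $\eta,\varepsilon\in(0,\frac12)$. There is a set of at most $3+4\ln(1/\varepsilon)/\eta$ real numbers, called rungs, with the following property. Call $u$ inside if it lies weakly between the lowest and highest rungs, and in that case let $u^\uparrow$ be the lowest rung that is at least $u$. Then
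\[
\Pr[u\text{ is not inside}]\le2\varepsilon,\qquad \E\big[(u^\uparrow-u)\one{u\text{ is inside}}\big]\le\eta\E|u-u'|.
\]
\end{lemma}
\begin{proof}
Let $F$ be the CDF of $u$ and $Q(q)=\min\{y:F(y)\ge q\}$. Take the quantiles $q_k=\frac12(1+\eta)^{-k}$ and $1-q_k$ for $k=0,\dots,\lceil2\ln(1/\varepsilon)/\eta\rceil$, and let the rungs be their images under $Q$. The last $q_k$ is at most $\varepsilon$, which gives the first claim.

Consecutive quantiles $q<q'$ satisfy $q'-q=\eta\min\{q,1-q'\}$. For $Q(q)\le y<Q(q')$ we have $q\le F(y)<q'$, so
\[
\Pr[u\text{ is inside},\ u\le y<u^\uparrow]\le\Pr[Q(q)<u\le y]\le q'-q\le2\eta F(y)(1-F(y)).
\]
For $y$ in none of these intervals, the probability on the left is zero. Integrate over $y$ and use $\E|u-u'|=2\int F(1-F)$.
\end{proof}

The second fact says that a plan with the wrong budget is far from optimal.

\begin{lemma}\label{lem:budget}
Fix a stage $i$ and a state. Let $P^*$ be an optimal plan and $P$ a feasible plan. Let $x$ be the larger of their budgets and $y$ the smaller. If $x\ge2y$, then $\val_i(P)\ge\val_i(P^*)+\gamma x^p/32$.
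\end{lemma}
\begin{proof}
The equal mixture of the two lotteries has expected strain at most $(x+y)/2$. Minimizing the expected virtual cost subject to this bound is a linear program with two constraints, so some optimal lottery uses at most two schedules. That lottery is feasible with budget $\bar M=(x+y)/(2(1-2\delta))$. Comparing it with $P^*$ gives
\[
\val_i(P)-\val_i(P^*)\ge(2-i/n)\big(x^p+y^p-2\bar M^p\big).
\]
On $[y,x]$ the second derivative of $z^p$ is at least $\gamma x^{\gamma-1}$. Hence
\[
x^p+y^p-2\Big(\frac{x+y}2\Big)^p\ge\gamma x^{\gamma-1}\Big(\frac{x-y}2\Big)^2\ge\frac{\gamma x^p}{16}.
\]
Since $(1-2\delta)^{-p}\le1+8\delta$, replacing $(x+y)/2$ by $\bar M$ loses at most $16\delta x^p\le\gamma x^p/32$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Condition on $t_1,\dots,t_{i-1}$ and $L_{i+1},\dots,L_n$. Let $a,a'$ be independent samples from $F_i$, and put $w=2-(i-1)/n$. At stage $i-1$, the list $L_i$ affects which plans are feasible but not their values. Let $P_a$ be an optimal plan when $L_i=\{a\}$, with budget $M_a$ and value $c_a$. Let $c_{a,a'}$ be the optimal value when $L_i=\{a,a'\}$. Then
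\[
\E[\Psi_{i-1}]=\E[c_a]+\delta\Gamma,\qquad\text{where}\quad\Gamma=\E\Big[c_{a,a'}-\frac{c_a+c_{a'}}2\Big].
\]
Our goal is $\E[\Psi_i]\le\E[c_a]+\delta\Gamma$.

\emph{What $\Gamma$ pays for.} A plan feasible for $\{a,a'\}$ is feasible for each of $\{a\}$ and $\{a'\}$. So $c_{a,a'}\ge\max\{c_a,c_{a'}\}$, and $\E|c_a-c_{a'}|\le2\Gamma$.

Now suppose $M_a\ge4M_{a'}$. An optimal plan for the pair has budget either at most $M_a/2$, or more than $M_a/2\ge2M_{a'}$. Applying Lemma~\ref{lem:budget} to $P_a$ in the first case and to $P_{a'}$ in the second gives
\[
c_{a,a'}-\frac{c_a+c_{a'}}2\ge\frac{\gamma M_a^p}{256}.
\]
Let $T$ be a median of $M_a$. Call $a$ \emph{high} if $M_a\ge4T$ and \emph{low} if $M_a\le T/4$. Each of the events $M_{a'}\le T$ and $M_{a'}\ge T$ has probability at least $\frac12$. Therefore
\begin{equation}\label{eq:far}
\E\big[M_a^p\one{a\text{ high}}\big]+T^p\Pr[a\text{ low}]\le512\Gamma/\gamma\le\Gamma/\delta .
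\end{equation}

\emph{The menu.} Let $T_0=\delta^3T$. Raise the budget of $P_a$ to $\hat M_a=\max\{M_a,T_0\}$, and let $u_a$ be the resulting value at stage $i-1$. Only low types are affected, and their value rises by at most $2\delta^3T^p$. By \eqref{eq:far},
\begin{equation}\label{eq:pad}
\E[u_a]\le\E[c_a]+2\delta^2\Gamma,\qquad \E|u_a-\bar u|\le\E|u_a-u_{a'}|\le3\Gamma,
\end{equation}
where $\bar u$ is a median of $u_a$.

Apply Lemma~\ref{lem:ladder} to $u_a$ with $\eta=\delta^2$ and $\varepsilon=\delta^6/n$. Since $\ln(1/\varepsilon)\le1/(8\delta)$, the number $N$ of rungs satisfies $N+1\le\delta^{-3}$. Define the increasing functions
\[
h(u)=\operatorname{sgn}(u-\bar u)\,|u-\bar u|^{1/p},\qquad g(u)=4T\cdot\#\{\text{rungs strictly below }u\}+\delta^{-3}h(u).
\]
For every type $b$, offer machine $i$ its part of the lottery $P_b$ with payment $-g(u_b)$. Let $b=b(a)$ be the choice of type $a$, and let $\ell_a$ be its expected cost under $P_b$. Type $a$ could have chosen $P_a$ at expected cost at most $M_a$, so
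\begin{equation}\label{eq:choice}
\ell_a+g(u_b)\le M_a+g(u_a).
\end{equation}

\emph{The chosen plan is nearly as good.} Suppose $u_b>u_a$. Then \eqref{eq:choice} gives $h(u_b)-h(u_a)\le\delta^3M_a$. The inverse of $h$ has derivative $p|y|^\gamma$ at $y$. With $Z=\max\{|h(u_a)|,M_a\}$, it follows that
\[
u_b-u_a\le\delta^3Z\cdot p\,(2Z)^\gamma\le4\delta^3\big(|u_a-\bar u|+M_a^p\big).
\]
If $a$ is not high and $u_a$ is inside, we also have $u_b\le u_a^\uparrow$. Otherwise $g(u_b)-g(u_a)\ge4T>M_a$, contradicting \eqref{eq:choice}. Thus every type satisfies
\[
(u_b-u_a)^+\le(u_a^\uparrow-u_a)\one{\text{inside}}+4\delta^3\Big(|u_a-\bar u|+M_a^p\one{a\text{ high}}+16T^p\one{\text{not inside}}\Big).
\]
Taking expectations and using Lemma~\ref{lem:ladder}, \eqref{eq:far}, \eqref{eq:pad} and $T_0^p\ge\delta^6T^p$, we get
\begin{equation}\label{eq:loss}
\E[(u_b-u_a)^+]\le(7\delta^2+12\delta^3)\Gamma+T_0^p/n .
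\end{equation}

\emph{The chosen plan is not too heavy.} Let $\Delta=(u_a-u_b)^+$. We have $h(u_a)-h(u_b)\le2\Delta^{1/p}$, so \eqref{eq:choice} gives
\[
\ell_a\le4T(N+1)+M_a\one{a\text{ high}}+2\delta^{-3}\Delta^{1/p}.
\]
Consequently,
\[
\delta^7\ell_a\le\max\big\{12\delta^4T,\ 3\delta^7M_a\one{a\text{ high}},\ 6\delta^4\Delta^{1/p}\big\}.
\]
Let $M'=\max\{\hat M_b,\delta^7\ell_a\}$. Since $12\delta^4T\le T_0\le\hat M_b$ and $w\le 2$,
\begin{equation}\label{eq:raise}
w\big((M')^p-\hat M_b^p\big)\le\delta^3M_a^p\one{a\text{ high}}+\Delta .
\end{equation}
The lottery of $P_b$ with budget $M'$ is feasible at stage $i$ when $t_i=a$. Indeed, machine $i$ contributes at most $\ell_a/B\le\delta M'$ to either maximum in \eqref{eq:feasible}, and the contributions of the other machines are unchanged.

The coefficient of the budget term drops by $1/n$ at stage $i$, and $M'\ge T_0$. Using \eqref{eq:raise} and $u_b+\Delta=u_a+(u_b-u_a)^+$, we obtain
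\[
\Psi_i\le u_a+(u_b-u_a)^++\delta^3M_a^p\one{a\text{ high}}-T_0^p/n+\varphi_i(a,P_b).
\]
The last term has nonpositive expectation by Lemma~\ref{lem:dual}(b). Adding \eqref{eq:far}, \eqref{eq:pad} and \eqref{eq:loss} with the appropriate weights,
\[
\E[\Psi_i]\le\E[c_a]+(10\delta^2+12\delta^3)\Gamma\le\E[c_a]+\delta\Gamma.\qedhere
\]
\end{proof}

\section{Proof of Polynomial Lower Bound}
In our instance, the first best needs a small effort from many machines, and a BIC mechanism can obtain it from only a few. For large $n$, let
\[
K=\Big\lfloor\sqrt{\frac{n}{32\ln n}}\Big\rfloor,\quad R=\frac K{32}>1,\quad\beta=\frac{8\ln n}n,\quad\mu=\frac{n(K+1)}2,\quad m=\big\lceil n^2e^{\beta(\mu+n/4)}\big\rceil .
\]
Then $\log m=\Theta(K\log n)=\Theta(\sqrt{n\log n})$.

Each job $j$ has a public label $h_{ij}\in\{1,\dots,K+2\}$ for each machine $i$. The \emph{level} of a set $S$ on machine $i$ is $\max_{j\in S}h_{ij}$, or $0$ if $S$ is empty. The machine's type is determined by a uniformly random $z_i\in\{1,\dots,K\}$. A set costs it $0$ if the level is at most $z_i$, $1$ if the level is $z_i+1$, and $R$ otherwise. This is the maximum of the costs of the individual jobs, so it is monotone and submodular.

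Write $|v|=\sum_iv_i$. By Hoeffding's inequality, each of the events $|z|>\mu+n/8$ and $|z|<\mu-n/8$ has probability at most $e^{-n/(32K^2)}\le1/n$. Call $v\in\{0,\dots,K+1\}^n$ \emph{covering} if every job $j$ has a machine $i$ with $h_{ij}\le v_i$.

\begin{lemma}\label{lem:labels}
The labels can be chosen so that (a) no $v$ with $|v|\le\mu+n/4$ is covering, and (b) $(z_1+1,\dots,z_n+1)$ is covering with probability at least $1-4/n$.
\end{lemma}
\begin{proof}
Draw the labels independently with $\Pr[h_{ij}>k]=e^{-\beta k}$ for $0\le k\le K+1$. A fixed $v$ then misses each job independently with probability $e^{-\beta|v|}$. If $|v|\le\mu+n/4$, it is covering with probability at most $e^{-n^2}$. So (a) fails with probability at most $(K+2)^ne^{-n^2}<\frac12$.

Over both the labels and $z$, the vector in (b) fails to be covering with probability at most
\[
1/n+me^{-\beta(\mu+7n/8)}\le1/n+2n^{-3}\le2/n.
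\]
By Markov's inequality, (b) fails with probability at most $\frac12$.
\end{proof}

Fix such labels. Since $\opt\le R$ always, (b) gives $\fb\le1+4R/n\le2$. By (a), $\opt\ge1$ whenever $|z|\le\mu+n/8$. So $\fb\ge\frac12$ and $\rho\le2R\le\sqrt n$.

Now take any BIC mechanism. Let $v_i$ be the level of the set it gives to machine $i$, and say that the machine \emph{works} if $v_i=z_i+1$. Let $q_k$ be the probability that it works given $z_i=k$, and let $W(k)$ be its expected utility given $z_i=k$.

Type $k+1$ may report $k$. Its cost is then never above that of type $k$, and it is lower by $1$ whenever type $k$ would work. Hence $W(k+1)\ge W(k)+q_k$. Type $1$ may report $K$, and all costs lie in $[0,R]$, so $W(1)\ge W(K)-R$. Summing around this cycle,
\[
\sum_{k<K}q_k\le R .
\]
Each machine therefore works with probability at most $(R+1)/K\le1/16$. By Markov's inequality, at least $n/8$ machines work with probability at most $\frac12$.

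Suppose the makespan is below $R$ and $|z|\le\mu+n/8$. Then $v_i\le z_i+1$ for all $i$, and $v$ is covering because every job is assigned. By (a), $|v|>\mu+n/4$, so more than $n/8$ machines work. Thus the makespan is below $R$ with probability at most $\frac12+\frac1n$. We conclude that $\SB\ge R/3\ge(R/6)\cdot\fb$, which proves Theorem~\ref{thm:lower}.

\appendix
\section{Scheduling for the Lists}\label{app:lists}
We prove Lemma~\ref{lem:lists} by generating the lists in $d$ rounds and combining optimal schedules of ordinary type profiles.

Draw two independent samples $a_i^0,a_i^1\sim F_i$ and a uniform bit $b_i$ for each machine. Let $G_0$ contain each machine independently with probability $\delta_0=2^d\delta\le1/\Lambda$. For $k=0,\dots,d-1$, let $G_{k+1}$ keep each member of $G_k$ independently with probability $\frac12$. Set $L_i=\{a_i^0,a_i^1\}$ if $i\in G_d$, and $L_i=\{a_i^{b_i}\}$ otherwise. These lists have the required distribution. The \emph{history at round $k$} consists of all samples, the sets $G_0,\dots,G_k$, and the bits of the machines outside $G_k$.

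\paragraph{Trials}
Fix a set $\mathcal U\subseteq\{0,1\}^n$ of at most $U$ vectors that realizes every pattern on every set of at most $3d$ coordinates \citep{KS}. Such a set exists: there are at most $(2n+1)^{3d}$ patterns, and $U$ random vectors miss a given one with probability at most $(1-8^{-d})^U<(2n+1)^{-3d}$.

For $0\le k<d$ and $\sigma\in\mathcal U$, the \emph{trial} $(k,\sigma)$ is the profile in which machine $i$ has type $a_i^{\sigma_i}$ if $i\in G_k$, and type $a_i^{b_i}$ otherwise. The superscripts are independent of the samples, so each trial is distributed according to the prior. Fix an optimal schedule for every profile.

A sample of machine $i$ \emph{takes} job $j$ if some trial uses that sample and its optimal schedule gives $j$ to $i$. Job $j$ is \emph{settled} if, for some machine, every sample on its list takes $j$. Assign each settled job to such a machine. For any listed sample, the jobs its machine receives lie in the union of that sample's sets over the trials. By monotonicity and subadditivity, the strain of the settled jobs is at most the sum of the trials' optimal makespans. This sum has expectation at most $dU$.

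\paragraph{Few jobs are unsettled}
Fix a job $j$ and the history at round $k<d$. Suppose we have found fewer than $3d$ distinct machines in $G_k$, each with one sample that takes $j$. Choose $\sigma\in\mathcal U$ that selects the \emph{other} sample of each of them, and let $i$ be the machine that receives $j$ in trial $(k,\sigma)$. There are three cases.
\begin{itemize}
\item If $i\notin G_k$, its only listed sample takes $j$, so $j$ is settled.
\item If $i$ was already found, both of its samples take $j$, so $j$ is settled.
\item Otherwise, we have found one more machine.
\end{itemize}
Thus either $j$ is settled or we find $3d$ machines. Each of these, independently with probability $\frac14$, is dropped from $G_{k+1}$ with its bit pointing to the sample that takes $j$. That event also settles $j$. Applying this in all $d$ rounds,
\begin{equation}\label{eq:unsettled}
\Pr[j\text{ is unsettled}\mid\text{history at round }0]\le(3/4)^{3d^2}\le2^{-d^2}\le\frac1{2m}.
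\end{equation}

\paragraph{Unsettled jobs are cheap}
Let $s_{ij}=\max\{a_i^0(\{j\}),a_i^1(\{j\})\}$ for $i\in G_0$, and $s_{ij}=a_i^{b_i}(\{j\})$ otherwise. Put $y_j=\min_is_{ij}$. This number is determined by the history at round $0$. Assigning $j$ to a minimizing machine adds at most $y_j$ to the strain.

The samples attaining the values $s_{ij}$ form a profile in the support of the prior, so $y_j\le\rho$ by monotonicity. Assigning every job in this way shows that $\opt(L)\le m\rho$.

Fix $y\ge0$. Let $q_i=\Pr[t_i(\{j\})>y]$ and $q=\prod_iq_i$. Then $q\le\Pr[\opt(t)>y]$. Using $1-q_i\le\ln(1/q_i)$,
\[
\Pr[y_j>y]=\prod_iq_i\big(1+\delta_0(1-q_i)\big)\le q^{1-\delta_0}\le2q+\frac2\rho .
\]
The last step uses $\rho^{\delta_0}\le2$, separately for $q\ge1/\rho$ and $q<1/\rho$. Integrating over $y\in[0,\rho]$ gives $\E[y_j]\le4$. By \eqref{eq:unsettled}, the unsettled jobs add at most $m\cdot4/(2m)=2$ to the expected strain. Hence $\E[\opt(L)]\le dU+2$. \qed

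\end{document}
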